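\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sub}{\preccurlyeq}

\title{Extremal Deletion-Ball Intersections by Deleting the First Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D_t(x)$ be the $t$-deletion ball of a $q$-ary sequence $x$ of length $n$. Sun and Ge proved that if $x$ and $y$ have at most $\gamma n$ runs and $|D_s(x)\cap D_s(y)|\le m$, then
\[
|D_t(x)\cap D_t(y)|\le \frac{m\gamma^{t-s}}{(t-s)!}n^{t-s}+O_{s,t,m}(n^{t-s-1}),
\]
and that this is sharp when $m$ is realized by a seed pair. We give a short, self-contained proof. We repeatedly delete the first mismatch from one of the two sequences, and stop after at most $2s+1$ steps. This covers the intersection by $m$ balls of radius $t-s$ and boundedly many balls of radius $t-s-1$. No count of maximal common subsequences and no decomposition into layers is needed. The same covering gives the finite bound $\binom{2s}{s}\binom{n-s}{t-s}$ of Sun and Ge, and inserting instead of deleting gives their theorems on insertion balls.
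\end{abstract}

\noindent\textbf{Keywords.}
Sequence reconstruction; deletion ball; insertion ball; covering

\section{Introduction}

In Levenshtein's reconstruction problem \cite{Lev01}, a receiver sees several distinct corrupted copies of one codeword. Recovery is guaranteed exactly when the number of copies exceeds the size of every intersection of two error balls centered at different codewords. We are concerned with the size of these intersections for deletions and insertions.

Write $\Sigma_q=\{0,\dots,q-1\}$, where $q\ge2$. For a sequence $x$, let $|x|$ be its length and $r(x)$ its number of runs, that is, of maximal blocks of equal symbols. The notation $w\sub x$ means that $w$ is a subsequence of $x$. The \emph{deletion ball} and \emph{insertion ball} of radius $t$ with center $x\in\Sigma_q^n$ are
\[
D_t(x)=\{w\in\Sigma_q^{n-t}:w\sub x\},
\qquad
I_t(x)=\{w\in\Sigma_q^{n+t}:x\sub w\}.
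\]

\subsection{Previous Work}

Levenshtein \cite{Lev01} found the largest intersection of two balls with distinct centers. Under the stronger condition $D_{s-1}(x)\cap D_{s-1}(y)=\varnothing$, the insertion problem was solved by Sala, Gabrys, Schoeny, and Dolecek \cite{SGSD}. The binary deletion problem was solved for $s=2$ by Gabrys and Yaakobi \cite{GY}, and asymptotically for all $s$ by Pham, Goyal, and Kiah \cite{PGK}. The case $t=s$ was also settled by Alon, Bourla, Graham, He, and Kravitz \cite{ABGHK}. Exact $q$-ary results for $s=2$ are due to Wang, Li, and Fu \cite{WLF}.

Sun and Ge \cite{SG} proved a finite bound for all $q$ and $s$. Their main theorem gives the extremal intersection size when both the run counts and $|D_s(x)\cap D_s(y)|$ are bounded. To prove it, they count the maximal common subsequences of each length by induction, decompose $D_t(x)\cap D_t(y)$ into the corresponding primitive layers, and sum over the layers. Their lower bound rests on a suffix-cancellation lemma, and their finite bound on a separate induction. Lin \cite{Lin} later bounded the numbers of common subsequences and supersequences of two binary words, also by counting minimal common supersequences and summing over their lengths.

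\subsection{Overview and Main Results}

Our simplification is to cover the intersection by balls whose centers may be subsequences of \emph{only one} of $x$ and $y$. Such centers are easy to produce, and a single family of them does the work of all the layers.

\begin{theorem}\label{thm:cover}
Let $x,y\in\Sigma_q^n$ and $1\le k\le t\le n$. There is a set $Z\subseteq D_k(x)\cup D_k(y)$ with $|Z|\le\binom{2k}{k}$ such that
\begin{equation}\label{eq:cover}
D_t(x)\cap D_t(y)\ \subseteq
\bigcup_{z\in D_{k-1}(x)\cap D_{k-1}(y)}D_{t-k+1}(z)
\ \cup\ \bigcup_{z\in Z}D_{t-k}(z).
\end{equation}
\end{theorem}

Take $k=s$. If the first union is empty, at most $\binom{2s}{s}$ balls remain, each of size at most $\binom{n-s}{t-s}$. This is the finite bound.

\begin{corollary}[{\cite[Theorem~1.1]{SG}}]\label{cor:finite}
If $x,y\in\Sigma_q^n$, $1\le s\le t\le n$, and $D_{s-1}(x)\cap D_{s-1}(y)=\varnothing$, then
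\[
|D_t(x)\cap D_t(y)|\le\binom{2s}{s}\binom{n-s}{t-s}.
\]
\end{corollary}

Taking $k=s+1$ instead gives the upper bound in the main theorem. Its sharpness involves the following notion from \cite{SG}.

\begin{definition}
A \emph{deletion seed} for $(s,m)$ is a pair $u,v\in\Sigma_q^L$, of any length $L$, with $D_{s-1}(u)\cap D_{s-1}(v)=\varnothing$ and $|D_s(u)\cap D_s(v)|=m$. If one exists, $m$ is \emph{$(q,s)$-deletion-feasible}. Replacing $D$ by $I$ defines \emph{insertion seeds} and \emph{$(q,s)$-insertion-feasible} integers.
\end{definition}

\begin{theorem}[{\cite[Theorems~1.2 and~1.7]{SG}}]\label{thm:main}
Let $q\ge2$, $1\le s\le t$, $m\ge1$, and $0<\gamma\le1$ be fixed, and let $n\to\infty$. Then
\[
\max_{\substack{x,y\in\Sigma_q^n\\ r(x),\,r(y)\le\gamma n\\ |D_s(x)\cap D_s(y)|\le m}}
|D_t(x)\cap D_t(y)|
\le\frac{m\gamma^{t-s}}{(t-s)!}n^{t-s}+O_{s,t,m}(n^{t-s-1}),
\]
with equality if $m$ is $(q,s)$-deletion-feasible.
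\end{theorem}

The argument carries over to insertions.

\begin{theorem}[{\cite[Theorems~1.8 and~1.12]{SG}}]\label{thm:ins}
Let $q\ge2$, $1\le s\le t$, and $m\ge1$ be fixed, and let $n\to\infty$. Then
\[
\max_{\substack{x,y\in\Sigma_q^n\\ |I_s(x)\cap I_s(y)|\le m}}
|I_t(x)\cap I_t(y)|
\le\frac{m(q-1)^{t-s}}{(t-s)!}n^{t-s}+O_{q,s,t,m}(n^{t-s-1}),
\]
with equality if $m$ is $(q,s)$-insertion-feasible.
\end{theorem}

The elementary steps we use are known. Splitting off a common prefix is standard; see \cite{CKY,WLF}. The two-way choice at a mismatch underlies the inductions in \cite{ABGHK,PGK,SG}. It is also familiar from algorithms for longest common subsequences, such as the greedy algorithm of Myers \cite{Myers} and the search tree of Bulteau, Jones, Niedermeier, and Tantau \cite{BJNT}. The lower-bound construction is that of \cite{PGK,SG}, with the padding placed before the seed. Our contribution is to cut the branching off early and use the unfinished sequences as centers, which gives Theorem~\ref{thm:cover}.

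\subsection{Organization}

Sections~\ref{sec:cover} and~\ref{sec:main} prove Theorems~\ref{thm:cover} and~\ref{thm:main}, using no outside results. Section~\ref{sec:ins} treats insertions, and Section~\ref{sec:end} contains two closing remarks.

\section{Proof of Theorem \ref{thm:cover}}\label{sec:cover}

If neither of two sequences is a prefix of the other, their \emph{first mismatch} is the first position at which they differ.

\begin{lemma}\label{lem:split}
Let $p,u,v$ be sequences.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every common subsequence $w$ of $pu$ and $pv$ can be written as $w'w''$, where $w'\sub p$ and $w''$ is a common subsequence of $u$ and $v$.
\item If $u$ and $v$ begin with different symbols, then the symbol at the first mismatch can be deleted from one of $pu,pv$ so that $w$ remains a common subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w'$ be the longest prefix of $w$ with $w'\sub p$. An embedding of $w$ in $pu$ places at most $|w'|$ symbols in $p$, so $w''\sub u$. Likewise $w''\sub v$, which proves (i). In (ii), $w''$ cannot begin with both the first symbol of $u$ and the first symbol of $v$. Delete one with which it does not begin.
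\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\pi$ be one of the $\binom{2k}{k}$ strings consisting of $k$ letters $\mathsf X$ and $k$ letters $\mathsf Y$. Start from $(u,v)=(x,y)$ and repeat the following step.
\begin{quote}
If $u$ or $v$ has length $n-k$, or one is a prefix of the other, stop. Otherwise read the next letter of $\pi$. Delete the symbol at the first mismatch from $u$ if the letter is $\mathsf X$, and from $v$ if it is $\mathsf Y$.
\end{quote}
The process stops at the latest when one letter has been read $k$ times. Let $z_\pi$ be the shorter of the two final sequences (say $u$, in a tie). Let $Z$ consist of those $z_\pi$ that have length $n-k$. Then $Z\subseteq D_k(x)\cup D_k(y)$ and $|Z|\le\binom{2k}{k}$. Every other $z_\pi$ is longer than $n-k$ and is a prefix of both final sequences, so it is a common subsequence of $x$ and $y$.

Now let $w\in D_t(x)\cap D_t(y)$. By Lemma~\ref{lem:split}(ii), we can choose the letters one at a time so that $w$ remains a common subsequence of $u$ and $v$ until the process stops. Each letter is used at most $k$ times, so these choices form the beginning of some $\pi$, and $w\sub z_\pi$.

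If $z_\pi\in Z$, then $w$ lies in the second union of \eqref{eq:cover}. Otherwise, shorten $z_\pi$ to length $n-k+1$ while keeping a copy of $w$. The result belongs to $D_{k-1}(x)\cap D_{k-1}(y)$, so $w$ lies in the first union.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need two estimates for a single ball. Bounds of this kind go back to Levenshtein \cite{Lev66}; we include the proofs.

\begin{lemma}\label{lem:ball}
Let $d\ge0$ and $R\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $r(z)\le R$, then $|D_d(z)|\le\binom{R+d-1}{d}$.
\item If $a=0101\cdots$ has length $\ell>d$, then $|D_d(a)|\ge\binom{\ell-d-1}{d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $D_d(z)$ is determined by the number of symbols deleted from each run, which gives (i). For (ii), there are $\binom{\ell-d-1}{d}$ binary sequences of length $\ell-d$ that begin with $0$ and have exactly $d$ pairs of equal adjacent symbols. Inserting the opposite symbol into each such pair produces $a$.
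\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=t-s$ and $R=\lfloor\gamma n\rfloor$, and let $n$ be large.

\smallskip\noindent\emph{Upper bound.}
Let $x,y$ satisfy the constraints. For $d=0$ there is nothing to prove. For $d\ge1$, apply Theorem~\ref{thm:cover} with $k=s+1$. Each center in \eqref{eq:cover} is a subsequence of $x$ or of $y$, and so has at most $R$ runs. By Lemma~\ref{lem:ball}(i),
\begin{equation}\label{eq:upper}
|D_t(x)\cap D_t(y)|\le m\binom{R+d-1}{d}+\binom{2s+2}{s+1}\binom{R+d-2}{d-1}.
\end{equation}

\smallskip\noindent\emph{Lower bound.}
Fix a deletion seed $u,v$ for $(s,m)$ over the smallest alphabet that admits one, so that its length $L$ depends only on $s$ and $m$. Let $a=0101\cdots$ have length $R-L$, and put
\[
p=0^{n-R}a,\qquad x=pu,\qquad y=pv.
\]
Then $x$ and $y$ have length $n$ and at most $R$ runs.

Split any $w\in D_s(x)\cap D_s(y)$ as in Lemma~\ref{lem:split}(i). We have $|w'|\le n-L$, and $|w''|\le L-s$ because $u,v$ is a seed. Since $|w|=n-s$, both are equalities. Thus $w'=p$ and $w''\in D_s(u)\cap D_s(v)$, which shows that $|D_s(x)\cap D_s(y)|\le m$.

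The sequences $0^{n-R}bc$, with $b\in D_d(a)$ and $c\in D_s(u)\cap D_s(v)$, are distinct elements of $D_t(x)\cap D_t(y)$. By Lemma~\ref{lem:ball}(ii),
\begin{equation}\label{eq:lower}
|D_t(x)\cap D_t(y)|\ge m\binom{R-L-d-1}{d}.
\end{equation}
The right-hand sides of \eqref{eq:upper} and \eqref{eq:lower} both equal $m(\gamma n)^d/d!+O_{s,t,m}(n^{d-1})$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:ins}}\label{sec:ins}

Here we quote one classical fact (see \cite{Lev01}): every $z\in\Sigma_q^N$ satisfies
\[
|I_d(z)|=I_q(N,d):=\sum_{i=0}^{d}\binom{N+d}{i}(q-1)^i.
\]
For fixed $d$ and $c$, it follows that $I_q(n+c,d)=(q-1)^dn^d/d!+O_{q,c,d}(n^{d-1})$.

The next lemma is the counterpart of Lemma~\ref{lem:split}. A binary form of part (ii) is used in the decoding algorithm of \cite{PGK}.

\begin{lemma}\label{lem:split-ins}
Let $w$ be a common supersequence of $pu$ and $pv$.
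\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item We can write $w=w'w''$, where $p\sub w'$ and $w''$ is a common supersequence of $u$ and $v$.
\item If $u$ and $v$ begin with different symbols $\alpha$ and $\beta$, respectively, then $p\beta u\sub w$ or $p\alpha v\sub w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $w'$ to be the shortest prefix of $w$ with $p\sub w'$. For (ii), fix copies of $u$ and $v$ in $w''$. They start at different positions. If the copy of $v$ starts first, then $\beta u\sub w''$. Otherwise $\alpha v\sub w''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ins}]
Put $d=t-s$ and $k=s+1$.

\smallskip\noindent\emph{Upper bound.}
We may assume $d\ge1$. Modify the process of Section~\ref{sec:cover} as follows. The sequence named by the current letter of $\pi$ receives the other sequence's mismatching symbol, inserted just before the first mismatch. Stop when one sequence has length $n+k$ or one is a prefix of the other, and let $z_\pi$ be the longer sequence. Then either $|z_\pi|=n+s+1$, or $z_\pi$ is a common supersequence of $x$ and $y$ of length at most $n+s$.

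Let $w\in I_t(x)\cap I_t(y)$. By Lemma~\ref{lem:split-ins}(ii), we can choose the letters so that $w$ contains both sequences throughout. Hence $z_\pi\sub w$ for some $\pi$. If $|z_\pi|\le n+s$, we can extend $z_\pi$ inside $w$ to an element of $I_s(x)\cap I_s(y)$. So $w$ contains either one of at most $m$ sequences of length $n+s$, or one of at most $\binom{2k}{k}$ sequences of length $n+s+1$. Therefore
\[
|I_t(x)\cap I_t(y)|\le m\,I_q(n+s,d)+\binom{2s+2}{s+1}I_q(n+s+1,d-1).
\]

\smallskip\noindent\emph{Lower bound.}
Fix an insertion seed $u,v\in\Sigma_q^L$ for $(s,m)$, and put $p=0^{n-L}$, $x=pu$, and $y=pv$. Split any $w\in I_s(x)\cap I_s(y)$ as in Lemma~\ref{lem:split-ins}(i). Then $|w'|\ge n-L$ and $|w''|\ge L+s$, and both must be equalities. Thus $w'=p$ and $w''\in I_s(u)\cap I_s(v)$, so $|I_s(x)\cap I_s(y)|\le m$. The distinct sequences $bc$, with $b\in I_d(p)$ and $c\in I_s(u)\cap I_s(v)$, give
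\[
|I_t(x)\cap I_t(y)|\ge m\,I_q(n-L,d).
\]
Both bounds equal $m(q-1)^dn^d/d!+O_{q,s,t,m}(n^{d-1})$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

One covering yields the finite bound and the asymptotic upper bound of \cite{SG}, and the prefix splitting behind it also verifies the matching construction. The lifting results for reconstruction codes in \cite{SG} follow by applying the upper bounds to each pair of codewords. We close with two remarks.

\begin{itemize}
\item The proofs of \eqref{eq:upper} and \eqref{eq:lower} work for every run bound $R$ with $L+d<R\le n$, and neither estimate involves $n$. For feasible $m$, the extremal intersection size is therefore
\[
\frac{mR^{t-s}}{(t-s)!}+O_{s,t,m}(R^{t-s-1}),
\]
uniformly in $n\ge R$. This includes run bounds that grow arbitrarily slowly with $n$.

\item Our argument takes the seed as given. It does not address the conjecture of Sun and Ge that every positive integer $m\le\binom{2s}{s}$ is feasible.
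\end{itemize}

\end{document}
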